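\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\itH}{\mathcal H}
\newcommand{\itF}{\mathcal F}
\newcommand{\itB}{\mathcal B}
\newcommand{\real}{\mathbb R}
\newcommand{\esp}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\ind}{\mathbb I}
\newcommand{\wG}{\widehat\Gamma_n}
\newcommand{\wM}{\widehat M_n}
\newcommand{\wmu}{\widehat\mu_n}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\convprob}{\stackrel{p}{\longrightarrow}}
\newcommand{\convdist}{\stackrel{D}{\longrightarrow}}
\newcommand{\noi}{\medskip\noindent}
\newcommand{\fin}{\hfill$\square$}

\begin{document}

\title{The spatial sign covariance operator with estimated location:\\ Necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
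The asymptotic theory of the sample spatial sign covariance operator centred at an estimator of the location $\mu$ has relied on the condition $\esp\|X-\mu\|^{-3/2}<\infty$. We replace it by one that is necessary and sufficient. The usual linear expansion holds for all root-$n$ consistent location estimators if and only if $\prob(\|X-\mu\|\le r)=o(r)$ and a certain principal value exists. When the centre is the sample spatial median, we prove a dimension-free root-$n$ bound that needs no moments and covers every atomless elliptical distribution of rank at least two. For these distributions, we determine exactly when the limit is the same as with known location. We also compute the limit for the singular distributions whose study was left open by D\"urre, Vogel and Tyler.
\end{abstract}

\section{Introduction}

When the observations are curves or images, viewed as elements of a Hilbert space, a few atypical ones may distort the sample covariance operator and its eigenfunctions. A simple remedy is to centre the data and project them onto the unit sphere before computing the covariance. The result is the spatial sign covariance operator. Its eigenfunctions are the spherical principal components of Locantore \textsl{et al.} (1999) and Gervini (2008), whose Fisher--consistency for elliptical random elements was established in Boente \textsl{et al.} (2014).

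With a known centre $\mu$, the estimator is an average of bounded independent terms. In practice $\mu$ is estimated, and the discontinuity of the sign at the origin has to be dealt with. For multivariate data, D\"urre \textsl{et al.} (2014) proved asymptotic normality assuming $\esp\|X-\mu\|^{-3/2}<\infty$. Boente \textsl{et al.} (2018) obtained, under the same moment condition, a linear expansion in any separable Hilbert space, and applied it to principal directions and to a two--sample test. We know of no later weakening of this condition. The simulations in Section 3.2 of D\"urre \textsl{et al.} (2014) suggest that the estimator behaves well even for very singular distributions, provided that it is centred at the spatial median. These authors left the theoretical study of this phenomenon as an open problem.

More is known about averages of the signs themselves. Romon (2022) proved a central limit theorem for the spatial median in Hilbert spaces under the assumptions used in finite dimension. Recently, Gnettner \textsl{et al.} (2026) showed that the empirical spatial distribution function in $\real^d$ converges uniformly at a root-$n$ rate that does not depend on $d$. We adapt their Gaussian projection argument to second order signs and localize it. This reduces the problem to the study of a deterministic function.

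Our first goal is to find the exact condition for the expansion of Boente \textsl{et al.} (2018). Lowering the exponent from $3/2$ to $1$ is the easy part. The main point is necessity, that is, to show that no cancellation can hide an excess of mass near $\mu$. For this we use a differential identity which recovers that mass from the values of the operator on a single plane. It is in the spirit of Konen (2022), who recovers a distribution on $\real^d$ from its spatial distribution function through a partial differential equation. Our second goal is to treat the spatial median, for which the exact condition turns out to be different and weaker.

Section 2 fixes the notation. Section 3 contains the results for general location estimators, while Section 4 deals with the spatial median and with the problem of D\"urre \textsl{et al.} (2014). All proofs are given in the Appendix.

\section{The spatial sign covariance operator}

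Let $\itH$ be a real separable Hilbert space of dimension at least two. Denote by $\itF$ the space of Hilbert--Schmidt operators on $\itH$ and by $\itB$ the space of bounded linear maps from $\itH$ to $\itF$. The natural norm of each of these spaces is written $\|\cdot\|$. Put $s(x)=x/\|x\|$ for $x\ne0$, $s(0)=0$ and $\sigma(x)=s(x)\otimes s(x)$, where $(u\otimes v)w=\langle v,w\rangle u$. Given independent copies $X_1,\dots,X_n$ of a random element $X\in\itH$, define for $t\in\itH$
$$\Gamma(t)=\esp\,\sigma(X-t),\qquad \wG(t)=\frac1n\sum_{i=1}^n\sigma(X_i-t).$$
We also need the spatial distribution function $M(t)=\esp\,s(t-X)$ of Chaudhuri (1996) and its sample version $\wM(t)$.

The target is $\Gamma(\mu)$, for a fixed $\mu\in\itH$, and the estimator is $\wG(\wmu)$. By the central limit theorem,
$$U_n=\sqrt n\,\big(\wG(\mu)-\Gamma(\mu)\big)\convdist U,$$
where $U$ is a centred Gaussian element of $\itF$ with the covariance of $\sigma(X-\mu)$.

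For $r>0$ let $w_r(x)=\min(1,r/\|x\|)$, with $w_r(0)=1$. The concentration near $\mu$ will be measured by
$$p(r)=\prob(\|X-\mu\|\le r),\qquad \ell(r)=\esp\,w_r(X-\mu)=r\int_r^\infty p(\rho)\rho^{-2}\,d\rho .$$
The function $\ell$ is concave and nondecreasing, and $\ell(0+)=\prob(X=\mu)$. For $x\ne0$, the derivatives at $t=0$ of $\sigma(x-t)$ and $s(t-x)$ are given by
$$D(x)u=\frac{2\langle x,u\rangle}{\|x\|^4}\,x\otimes x-\frac{u\otimes x+x\otimes u}{\|x\|^2},\qquad J(x)=\frac{I-\sigma(x)}{\|x\|},$$
and $\|D(x)\|\le\sqrt2/\|x\|$. The truncated means
$$G_r=\esp\big[D(X-\mu)\,\ind_{\{\|X-\mu\|>r\}}\big],\qquad H_r=\esp\big[J(X-\mu)\,\ind_{\{\|X-\mu\|>r\}}\big]$$
exist for every distribution.

\subsection{Some general comments}

Theorem 3.2 of Boente \textsl{et al.} (2018) states that, if $\sqrt n(\wmu-\mu)=O_\prob(1)$ and $\esp\|X-\mu\|^{-3/2}<\infty$, then
\begin{equation}\label{expansion}
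\sqrt n\,\big(\wG(\wmu)-\wG(\mu)\big)=\sqrt n\,G(\wmu-\mu)+o_\prob(1),
\end{equation}
with $G=\esp D(X-\mu)$.

We call $X$ symmetric if $X-\mu$ and $\mu-X$ have the same distribution. In that case $G_r=0$ for all $r$, because $D$ is odd. The main examples are the elliptical random elements, for which we refer to Boente \textsl{et al.} (2014). If $X$ is elliptical and $\prob(X=\mu)=0$, then
\begin{equation}\label{ellip}
X=\mu+VY,\qquad V>0\ \text{ independent of } Y .
\end{equation}
When the scatter operator $\Sigma$ has finite rank, $Y$ is the image under $\Sigma^{1/2}$ of a uniform vector on the unit sphere of its range. Otherwise, $Y$ is centred Gaussian with covariance $\Sigma$ (Proposition 2.1 of that paper). The law of $V$ is arbitrary, so ellipticity does not restrict the concentration near $\mu$.

\section{Asymptotic results}

We begin by controlling the sampling error simultaneously at all centres.

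\noi\textbf{Theorem 3.1.} \textsl{
\begin{itemize}
\item[a)] There is a universal constant $C$ such that, for every distribution and every $n$,
$$\esp\sup_{t\in\itH}\|\wG(t)-\Gamma(t)\|^4\le C/n^2 .$$
\item[b)] If $\prob(X=\mu)=0$ and $\wmu\convprob\mu$, then
$$\wG(\wmu)-\wG(\mu)=\Gamma(\wmu)-\Gamma(\mu)+o_\prob(n^{-1/2}).$$
\end{itemize}
Both assertions also hold for $\wM$ and $M$.}

\noi\textbf{Remark 3.1.} For $\wM$ in $\real^d$, with first instead of fourth moments, a) is the theorem of Gnettner \textsl{et al.} (2026). By the Borel--Cantelli lemma, the supremum in a) tends to zero almost surely. Since $\Gamma$ is continuous at any point that is not an atom, $\wG(\wmu)$ is strongly consistent whenever $\wmu$ is and $\prob(X=\mu)=0$. This removes the condition $\esp\|X-\mu\|^{-1}<\infty$ from Theorem 3.1 of Boente \textsl{et al.} (2018).

\medskip
To state the main result, consider the following assumptions.
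\begin{itemize}
\item[\textbf{A.1}] $\sqrt n(\wmu-\mu)=O_\prob(1)$.
\item[\textbf{A.2}] $p(r)=o(r)$ as $r\to0$.
\item[\textbf{A.3}] $G_r$ converges in $\itB$ as $r\to0$.
\end{itemize}

\noi\textbf{Theorem 3.2.} \textsl{For any distribution on $\itH$ and any $\mu\in\itH$, the following are equivalent.
\begin{itemize}
\item[i)] There is $G\in\itB$ such that (\ref{expansion}) holds for every sequence $\wmu$ satisfying \textbf{A.1}.
\item[ii)] The map $\Gamma:\itH\to\itF$ is Fr\'echet differentiable at $\mu$.
\item[iii)] \textbf{A.2} and \textbf{A.3} hold.
\end{itemize}
In that case, $G=\Gamma'(\mu)=\lim_{r\to0}G_r$.}

\noi\textbf{Remark 3.2.} If $\esp\|X-\mu\|^{-1}<\infty$, dominated convergence gives \textbf{A.2} and \textbf{A.3}, with $G=\esp D(X-\mu)$. The exponent $1$ cannot be lowered: if $p(r)=r$ near zero, all inverse moments of order less than one are finite, but \textbf{A.2} fails. On the other hand, the first inverse moment is not needed. It is infinite when $p(r)=r/\log(1/r)$ near zero, and a symmetric distribution with this $p$ satisfies iii). The same $p$, with $X-\mu$ on a half-line, gives $\|G_r\|\to\infty$. Hence \textbf{A.2} does not imply \textbf{A.3}. The symmetric distributions show that \textbf{A.3} does not imply \textbf{A.2}.

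\medskip
Statement i) ranges over all sequences satisfying \textbf{A.1}, including deterministic ones. Under symmetry, \textbf{A.2} is already necessary for a single estimator with a nondegenerate limit.

\noi\textbf{Theorem 3.3.} \textsl{Let $X$ be symmetric with $\prob(X=\mu)=0$. Assume that $\sqrt n(\wmu-\mu)\convdist\xi$, where the support of $\xi$ contains a two--dimensional linear subspace. Then $\sqrt n\,(\wG(\wmu)-\wG(\mu))\convprob0$ if and only if \textbf{A.2} holds.}

\medskip
This applies, for instance, to the sample mean when $\esp\|X\|^2<\infty$ and $X$ is not concentrated on a line. The next result follows at once from Theorem 3.2.

\noi\textbf{Corollary 3.1.} \textsl{Assume \textbf{A.2} and \textbf{A.3}. If $(\sqrt n(\wmu-\mu),U_n)\convdist(\xi,U)$ in $\itH\times\itF$, then $\sqrt n\,(\wG(\wmu)-\Gamma(\mu))\convdist U+G\xi$. If $X$ is symmetric, \textbf{A.1} and \textbf{A.2} alone imply convergence to $U$.}

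\medskip
The results of Boente \textsl{et al.} (2018, Section 4) on principal directions and on the null distribution of their two--sample statistic use the moment condition only to obtain a Gaussian limit for the operator. They therefore remain valid under \textbf{A.2} and \textbf{A.3}.

\section{Applications}

\subsection{Centring at the spatial median}

Throughout this section, $\prob(X=\mu)=0$ and $\mu$ is a spatial median, so that $M(\mu)=0$. The estimator $\wmu$ is any measurable minimizer of $t\mapsto\sum_i\|X_i-t\|$. We write $Z_n=n^{-1/2}\sum_i s(X_i-\mu)$.

Mass near $\mu$ makes $\Gamma$ less regular, but it also makes $\wmu$ more accurate. To compare the two effects, we use the following assumptions.
\begin{itemize}
\item[\textbf{A.4}] There is $\eta>0$ such that, for all $r>0$ and all unit vectors $u$,
$$\esp\big[w_r(X-\mu)\{1-\langle s(X-\mu),u\rangle^2\}\big]\ge\eta\,\ell(r).$$
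\item[\textbf{A.5}] $p(r)=o(\ell(r))$ as $r\to0$.
\end{itemize}

\noi\textbf{Remark 4.1.} Assumption \textbf{A.4} says that the mass near $\mu$ does not line up along one direction. It holds if $\esp\|X-\mu\|^{-1}<\infty$ and $X$ is not concentrated on a line. Indeed, in that case $\esp[w_1(X-\mu)\sigma(X-\mu)]$ has rank at least two, so its trace exceeds its largest eigenvalue. It then suffices to note that $w_r\ge\min(1,r)\,w_1$ and $\ell(r)\le\min(1,r\,\esp\|X-\mu\|^{-1})$.

Moreover, since $w_r(VY)=w_{r/V}(Y)$, \textbf{A.4} passes from $Y$ to any independent scale mixture $VY$, with the same $\eta$. By (\ref{ellip}), it holds for every elliptical distribution of rank at least two with no atom at $\mu$, and $\eta$ depends only on $\Sigma$.

Assumption \textbf{A.5} is strictly weaker than \textbf{A.2}. It follows from \textbf{A.2} because $\ell(r)\ge r\,\ell(1)$ for $r\le1$. It also holds when $p(r)\asymp r$, since then $\ell(r)\asymp r\log(1/r)$. It fails when $p(r)\asymp r^\alpha$ with $0<\alpha<1$.

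\noi\textbf{Theorem 4.1.} \textsl{Assume \textbf{A.4}.
\begin{itemize}
\item[a)] There is a universal constant $C$ such that, for every $n$,
$$\big\{\esp\|\wG(\wmu)-\Gamma(\mu)\|^4\big\}^{1/4}\le\frac{C}{\eta\sqrt n}.$$
\item[b)] Assume also \textbf{A.5}, and let $r_n$ satisfy $\ell(r_n)=n^{-1/2}$. Then $H_{r_n}$ is invertible for large $n$, the norms $\|G_{r_n}H_{r_n}^{-1}\|$ are bounded, and
$$\sqrt n\,\big(\wG(\wmu)-\wG(\mu)\big)=G_{r_n}H_{r_n}^{-1}Z_n+o_\prob(1).$$
\end{itemize}}

\noi\textbf{Theorem 4.2.} \textsl{Let $X$ be symmetric and without atoms, and assume \textbf{A.4}. Then
$$\sqrt n\,\big(\wG(\wmu)-\Gamma(\mu)\big)\convdist U\quad\text{if and only if \textbf{A.5} holds.}$$
In particular, this equivalence holds for every elliptical distribution of rank at least two with no atom at $\mu$.}

\noi\textbf{Remark 4.2.} For elliptical distributions, the bound in Theorem 4.1a) is uniform over all laws of $V$ in (\ref{ellip}). The case $p(r)\asymp r$ separates the two usual centres: the spatial median is asymptotically as good as the true location, while by Theorem 3.3 the sample mean is not equivalent to it.

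Assumption \textbf{A.4} cannot simply be dropped. The Appendix gives a symmetric distribution in $\real^2$, not concentrated on a line, for which $\wG(\wmu)$ is not root-$n$ consistent. Note also that Theorems 3.2 and 4.1 need no symmetry, whereas we prove the converses in Theorems 3.3 and 4.2 only for symmetric distributions.

\subsection{Spherical distributions with a singularity}

The family simulated by D\"urre \textsl{et al.} (2014) consists of the spherical distributions in $\real^d$, $d\ge2$, with $p(r)=r^\alpha$ for $0\le r\le1$. In their notation $\alpha=2\gamma$, and their experiments have $\alpha<1$. The earlier limit theorems require $\alpha>3/2$. The following result covers all $\alpha>0$. Here $B$ denotes the beta function.

\noi\textbf{Proposition 4.1.} \textsl{For these distributions, $\sqrt n\,(\wG(\wmu)-I/d)\convdist U$ if $\alpha\ge1$. If $0<\alpha<1$, then
$$\sqrt n\,\big(\wG(\wmu)-I/d\big)\convdist U+\kappa\,\|Z\|\,\big(\sigma(Z)-I/d\big),\qquad
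\kappa=\frac{B\big(\frac\alpha2,\frac{2-\alpha}2\big)\,B\big(\frac\alpha2,\frac{d+2}2\big)}{B\big(\frac\alpha2,\frac{1-\alpha}2\big)\,B\big(\frac\alpha2,\frac{d+1}2\big)},$$
where $Z\sim N(0,I/d)$ is independent of $U$. For $d=2$ this limit has the distribution of $(1+\kappa^2)^{1/2}\,U$. For $d\ge3$ it is not Gaussian.}

\medskip
Thus the cancellation seen in those simulations is exact as far as the rate is concerned. For $\alpha<1$, however, estimating the location does change the limit distribution.

\section*{Appendix}

We take $\mu=0$. The letters $C$ and $c$ denote positive universal constants that may change from line to line. Put $w_0=0$, $\ell(0)=0$ and
$$m(r)=\esp\,w_r(X)^2=\int_0^1p(r/\sqrt y)\,dy .$$
We use the elementary bounds
\begin{equation}\label{lip}
\|s(x-t)-s(x)\|\le2w_{\|t\|}(x),\qquad\|\sigma(x)-\sigma(y)\|\le2\|s(x)-s(y)\| .
\end{equation}
The second derivatives of $s$ and $\sigma$ at $y\ne0$ have norm at most $C\|y\|^{-2}$. Hence, for $x\neq0$,
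$$\|\sigma(x-t)-\sigma(x)-D(x)t\|+\|s(t-x)-s(-x)-J(x)t\|\le C\|t\|^2/\|x\|^2 .$$
This is Taylor's formula when $\|t\|\le\|x\|/2$, and otherwise each term can be bounded separately. Splitting the expectation at $\|X\|=r$, we get, for all $t$ and $r>0$,
\begin{equation}\label{taylor}
\|\Gamma(t)-\Gamma(0)-G_rt\|+\|M(t)-M(0)-H_rt\|\le C\big(1+\|t\|^2/r^2\big)\,m(r).
\end{equation}

\noi\textsc{Proof of Theorem 3.1.} The process $\mathbb G_n(t)=\sqrt n(\wG(t)-\Gamma(t))$ is continuous except at the sample points and at the countably many atoms, so its suprema over balls or over $\itH$ are measurable.

We need a standard maximal inequality (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1). Let $Q$ be a distribution on $\real^2$, $Q_n$ the empirical distribution of a sample of size $n$, and $S$ a Borel set. Then
\begin{equation}\label{vc}
\esp\sup_R\big|\sqrt n\,(Q_n-Q)(R\cap S)\big|^k\le C\,Q(S),\qquad k=2,4,
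\end{equation}
where $R$ ranges over the products of two intervals.

Let $\{e_k\}$ be an orthonormal basis of $\itH$. Let $g_k,g'_k$ be independent standard normal variables, independent of the sample, and denote by $\esp_g$ the expectation over them. Set $g(x)=\sum_kg_k\langle x,e_k\rangle$ when the series converges and $g(x)=0$ otherwise, and define $g'(x)$ in the same way. For each $x$ the series converges almost surely, and $\esp_g[g_k\sgn g(x)]=\sqrt{2/\pi}\,\langle s(x),e_k\rangle$. For $a\in\real^2$ and $t\in\itH$, put
$$f_a(x)=\sgn(g(x)-a_1)\,\sgn(g'(x)-a_2),\qquad a(t)=(g(t),g'(t)).$$
By independence, for all $x$ and $t$,
$$\langle\sigma(x-t),e_k\otimes e_l\rangle=\frac\pi2\,\esp_g\big[g_kg'_l\,f_{a(t)}(x)\big].$$
Let $B_n(a)=n^{-1/2}\sum_i\{f_a(X_i)-\esp_Xf_a(X)\}$, where $\esp_X$ integrates with $g,g'$ fixed. By Fubini's theorem, the coordinates of $\mathbb G_n(t)$ are $(\pi/2)\,\esp_g[g_kg_l'B_n(a(t))]$. The products $g_kg'_l$ are orthonormal, so Bessel's inequality gives, for every $t$,
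\begin{equation}\label{bessel}
\|\mathbb G_n(t)\|^2\le C\,\esp_gB_n(a(t))^2,\qquad
\|\mathbb G_n(t)-\mathbb G_n(0)\|^2\le C\,\esp_g\{B_n(a(t))-B_n(0)\}^2 .
\end{equation}

For fixed $g,g'$, the function $f_a$ is a signed sum of the indicators of four quadrants, evaluated at $(g(x),g'(x))$. Hence (\ref{vc}) shows that $B^*=\sup_a|B_n(a)|$ satisfies $\esp (B^*)^4\le C$. Part a) follows from (\ref{bessel}) and Jensen's inequality.

For $\delta>0$, let $B^\delta$ be the supremum of $|B_n(a)-B_n(0)|$ over $|a_1|,|a_2|\le\delta$. For such $a$, the difference $f_a-f_0$ vanishes unless $|g(x)|\le\delta$ or $|g'(x)|\le\delta$. Since $\prob_g(|g(x)|\le\delta)\le w_\delta(x)$, (\ref{vc}) gives $\esp(B^\delta)^2\le C\ell(\delta)$. If $\|t\|\le r$, then $a(t)$ lies outside $[-\delta,\delta]^2$ with probability at most $2r^2/\delta^2$. By (\ref{bessel}) and the Cauchy--Schwarz inequality,
$$\sup_{\|t\|\le r}\|\mathbb G_n(t)-\mathbb G_n(0)\|^2\le C\,\esp_g(B^\delta)^2+C\,\frac r\delta\,\{\esp_g(B^*)^4\}^{1/2}.$$
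The expectation of the right hand side is at most $C\{\ell(\delta)+r/\delta\}$, for every $n$. Letting $r\to0$ and then $\delta\to0$ proves b). For $M$, the same argument applies with $f_a(x)=\sgn(a_1-g(x))$ and the orthonormal system $\{g_k\}$. \fin

\medskip
All the necessity statements rest on the next lemma. Given a two--dimensional linear subspace $\Pi$ and $r>0$, we write $\av$ for the average over the disc $\{t\in\Pi:\|t\|\le3r\}$.

\noi\textbf{Lemma 1.} \textsl{For every distribution, every $\Pi$ and $r$, and every affine map $A:\Pi\to\itF$,
$$\av\|\Gamma(t)-A(t)\|\ge c\,p(r).$$}

\noindent\textsc{Proof.} Identify $\Pi$ with $\real^2$ through an orthonormal basis $e_1,e_2$. Take a smooth $\phi\ge0$ on $\Pi$ that equals $1$ for $\|t\|\le2r$, vanishes for $\|t\|\ge3r$, and has second derivatives bounded by $C/r^2$. For a bounded $\itF$-valued function $K$ on the disc, put $K_{ij}=\langle Ke_j,e_i\rangle$ and
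$$\Lambda(K)=\int_\Pi\big(2K_{12}\,\partial_1\partial_2\phi-K_{11}\,\partial_2^2\phi-K_{22}\,\partial_1^2\phi\big)\,dt .$$
Then $\Lambda(A)=0$ and $|\Lambda(K)|\le C\av\|K\|$.

Now let $K(t)=\sigma(x-t)$. Let $y$ be the projection of $x$ on $\Pi$, and put $b=\|x-y\|$, $z=t-y$ and $q=\|z\|^2+b^2$, so that $K_{ij}=z_iz_j/q$. If $b>0$, differentiation gives
$$\partial_2K_{12}-\partial_1K_{22}=z_1/q,\qquad\partial_1K_{12}-\partial_2K_{11}=z_2/q,$$
and therefore $2\partial_1\partial_2K_{12}-\partial_2^2K_{11}-\partial_1^2K_{22}=2b^2/q^2$. Integrating by parts,
$$\Lambda\big(\sigma(x-\cdot)\big)=2\int_{\real^2}\frac{\phi(y+bv)}{(1+\|v\|^2)^2}\,dv .$$
By dominated convergence, this formula also holds for $b=0$. The right hand side is nonnegative for all $x$. If $\|x\|\le r$, then $\phi(y+bv)=1$ for $\|v\|\le1$, so the right hand side is at least $\pi$. Taking expectations, $\pi p(r)\le\Lambda(\Gamma)=\Lambda(\Gamma-A)\le C\av\|\Gamma-A\|$. \fin

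\noi\textsc{Proof of Theorem 3.2.} Under \textbf{A.2}, $p(\rho)/\rho$ is bounded, so the integral formula for $m$ and dominated convergence give $m(r)=o(r)$.

If iii) holds and $G=\lim G_r$, then (\ref{taylor}) with $r=\|t\|$ gives ii), with $\Gamma'(0)=G$. Conversely, assume ii) and let $G=\Gamma'(0)$. Lemma 1 with $A(t)=\Gamma(0)+Gt$ yields \textbf{A.2}. Then, by (\ref{taylor}),
$$r\,\|G_r-G\|\le Cm(r)+\sup_{\|t\|=r}\|\Gamma(t)-\Gamma(0)-Gt\|=o(r),$$
which is \textbf{A.3}.

If ii) and iii) hold, there is no atom at $0$, and i) follows from Theorem 3.1b). Finally, assume i). Let $t_n$ be any deterministic sequence with $\|t_n\|\le n^{-1/2}$, and put $Y_n=\sqrt n\,(\wG(t_n)-\wG(0)-Gt_n)$. Then $Y_n\convprob0$ and $\esp\|Y_n-\esp Y_n\|^2\le4$. Hence $\esp Y_n$ is bounded, $Y_n$ is bounded in $L^2$, and by uniform integrability $\esp Y_n\to0$. As $t_n$ is arbitrary,
$$\sup_{\|t\|\le n^{-1/2}}\|\Gamma(t)-\Gamma(0)-Gt\|=o(n^{-1/2}),$$
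which gives ii), with $\Gamma'(0)=G$. \fin

\noi\textsc{Proof of Theorem 3.3.} Sufficiency follows from Theorem 3.2, since $G_r=0$. Suppose that \textbf{A.2} fails, so that $p(\rho_j)\ge c_0\rho_j$ for some $c_0>0$ and $\rho_j\to0$. Choose $r_j\ge\rho_j$ at which $p(r)r^{-3/2}$ is at least half of its supremum over $[\rho_j,\infty)$. Then $p(r_j)r_j^{-3/2}\ge c_0\rho_j^{-1/2}/2$, which implies that $r_j\to0$ and $p(r_j)\ge c_0r_j/2$. Also, $p(\rho)\le2p(r_j)(\rho/r_j)^{3/2}$ for $\rho\ge r_j$, so $m(r_j)\le8p(r_j)$.

Write $r=r_j$, and let $\Pi$ be a plane contained in the support of $\xi$. For $\|x\|>8r$, the map $t\mapsto\sigma(x-t)+\sigma(x+t)$ has zero derivative at $0$, and its second derivative on the ball of radius $4r$ is bounded by $C\|x\|^{-2}$. Using this and symmetry for $\|X\|>8r$, and (\ref{lip}) for $\|X\|\le8r$, we obtain for distinct $t,t'$ in that ball
$$\|\Gamma(t')-\Gamma(t)\|\le\|t'-t\|\,L(t),\qquad L(t)=4\,\esp\big[\|X-t\|^{-1}\ind_{\{\|X\|\le8r\}}\big]+Cm(r)/r .$$
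We have $\av\|x-t\|^{-1}\le C/r$ for every $x$, and $p(8r)\le64m(r)$. Hence $\av L\le Cp(r)/r$. By Lemma 1, there is a universal $\delta\in(0,1)$ such that
$$\av\big\{\|\Gamma(t)-\Gamma(0)\|-\delta rL(t)\big\}\ge c\,p(r).$$
So there is $t_j\in\Pi$, with $\|t_j\|\le3r_j$, such that
$$\|\Gamma(t)-\Gamma(0)\|\ge c\,c_0r_j/2\quad\text{whenever }\|t-t_j\|<\delta r_j .$$
Take $n=\lceil r_j^{-2}\rceil$ and pass to a subsequence along which $t_j/r_j\to h\in\Pi$. Then
$$\liminf_j\prob(\|\wmu-t_j\|<\delta r_j)\ge\prob(\|\xi-h\|<\delta/2)>0 .$$
Thus $\sqrt n(\Gamma(\wmu)-\Gamma(0))$ does not tend to zero in probability, and Theorem 3.1b) concludes the proof. \fin

\medskip
From now on we work in the setting of Section 4.

\noi\textbf{Lemma 2.} \textsl{Under \textbf{A.4}, for all $t,t'\in\itH$,
\begin{gather}
\frac\eta4\,\ell(\|t\|)\le\langle M(t),s(t)\rangle\le\|M(t)\|\le2\ell(\|t\|),\qquad\|\Gamma(t)-\Gamma(0)\|\le4\ell(\|t\|),\label{growth}\\
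\|\Gamma(t)-\Gamma(t')\|^2\le32\,\eta^{-1}\big(\|M(t)\|+\|M(t')\|\big)\,\|M(t)-M(t')\| .\label{holder}
\end{gather}}

\noindent\textsc{Proof.} The upper bounds in (\ref{growth}) follow from (\ref{lip}). For all $a,b\in\itH$,
\begin{equation}\label{mono}
\langle s(a)-s(b),a-b\rangle\ge\tfrac12\,(\|a\|+\|b\|)\,\|s(a)-s(b)\|^2,
\end{equation}
with equality when $a,b\ne0$, as is seen by expanding both sides.

Let $x,t\neq0$ form an angle $\theta$, with $x\ne t$. The component of $s(t-x)$ orthogonal to $x$ has norm $\|t\|\sin\theta/\|t-x\|$. So (\ref{mono}), with $a=t-x$ and $b=-x$, gives
$$\langle s(t-x)-s(-x),s(t)\rangle\ge\frac{\|t\|\sin^2\theta}{2\|t-x\|}\ge\frac14\,w_{\|t\|}(x)\sin^2\theta .$$
The inequality between the extreme terms is trivial for $x=t$. Taking expectations and using \textbf{A.4} completes (\ref{growth}).

For $t\ne t'$, let $S=\|t-X\|+\|t'-X\|$ and $\rho=\|t\|+\|t'\|$. Then $S\ge\|t-t'\|$, and $S\ge\|X\|$ when $\|X\|\ge\rho$. Hence $\|t-t'\|/S\le w_\rho(X)$. By (\ref{lip}), the Cauchy--Schwarz inequality and (\ref{mono}),
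$$\|\Gamma(t)-\Gamma(t')\|^2\le4\,\esp[S^{-1}]\;\esp\big[S\|s(t-X)-s(t'-X)\|^2\big]\le8\,\ell(\rho)\,\|M(t)-M(t')\| .$$
Since $\ell(\rho)\le\ell(\|t\|)+\ell(\|t'\|)$, (\ref{holder}) follows from (\ref{growth}). \fin

\noi\textsc{Proof of Theorem 4.1.} a) The vector $\wM(t)$ is a subgradient at $t$ of the convex function $n^{-1}\sum_i\|X_i-t\|$, which is minimized at $\wmu$. Therefore $\langle\wM(\wmu/2),\wmu\rangle\le0$. With $\Delta_n=\sup_t\|\wM(t)-M(t)\|$, (\ref{growth}) gives
\begin{equation}\label{rate}
\ell(\|\wmu\|)\le2\,\ell(\|\wmu\|/2)\le8\Delta_n/\eta .
\end{equation}
Hence $\|\Gamma(\wmu)-\Gamma(0)\|\le32\Delta_n/\eta$. As $\eta\le1$, a) follows from Theorem 3.1a).

b) By (\ref{rate}), $\wmu\convprob0$. Let $N_n$ be the number of observations equal to $\wmu$. The first order condition for a minimum is $\|\wM(\wmu)\|\le N_n/n$. Since $\sqrt n\,\wM(0)=-Z_n$, Theorem 3.1b) for $M$ shows that
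\begin{equation}\label{score}
\sqrt n\,M(\wmu)=Z_n+o_\prob(1)\qquad\text{whenever } N_n=o_\prob(\sqrt n).
\end{equation}

For $K\ge1$, the definitions give
$$K\{\ell(r)-p(Kr)\}\le\ell(Kr)\le K\ell(r),\qquad m(r)\le p(Kr)+\ell(r)/K .$$
Under \textbf{A.5} it follows that, as $r\to0$, $p(Kr)=o(\ell(r))$, $\ell(Kr)/\ell(r)\to K$ and $m(r)=o(\ell(r))$. Now (\ref{rate}) says that $\ell(\|\wmu\|)=O_\prob(\ell(r_n))$, so $\|\wmu\|=O_\prob(r_n)$. The expected number of observations with $\|X_i\|\le Kr_n$ is $np(Kr_n)=o(\sqrt n)$, and hence $N_n=o_\prob(\sqrt n)$. By (\ref{taylor}) with $r=r_n$ and (\ref{score}),
$$\sqrt n\,H_{r_n}\wmu=Z_n+o_\prob(1),\qquad\sqrt n\,(\Gamma(\wmu)-\Gamma(0))=\sqrt n\,G_{r_n}\wmu+o_\prob(1).$$
For unit vectors $u$, \textbf{A.4} gives $r\langle H_ru,u\rangle\ge\eta\ell(r)-p(r)$, while $r\|G_r\|\le\sqrt2\,\ell(r)$. So the self--adjoint operator $H_r$ is invertible for small $r$, and $\limsup_{r\to0}\|G_rH_r^{-1}\|\le\sqrt2/\eta$. Theorem 3.1b) now yields the expansion. \fin

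\noi\textsc{Proof of Theorem 4.2.} Sufficiency follows from Theorem 4.1b), since $G_r=0$. For the converse, we may replace $\itH$ by the closed linear span of the support of $X$, which contains $\wmu$ and has dimension at least two by \textbf{A.4}. Then $(U_n,Z_n)\convdist(U,Z)$, where $Z$ is centred Gaussian with the injective covariance $\Gamma(0)$, and so has full support. Since $\sigma$ is even and $s$ is odd, $U$ and $Z$ are uncorrelated, hence independent.

\textsl{Step 1: a representation which does not use \textbf{A.5}.} For $\|v\|<\sqrt n$, the function $t\mapsto\esp(\|X-t\|-\|X\|)-\langle v,t\rangle/\sqrt n$ is convex, continuous and coercive. As there are no atoms, it is differentiable, and a minimizer satisfies $\sqrt nM(t)=v$. Define $\Psi_n(v)=\sqrt n\,(\Gamma(t)-\Gamma(0))$ for this $t$, and $\Psi_n(v)=0$ for $\|v\|\ge\sqrt n$. By (\ref{holder}), $\Psi_n$ is well defined and
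\begin{equation}\label{psi}
\|\Psi_n(v)-\Psi_n(v')\|^2\le32\,\eta^{-1}(\|v\|+\|v'\|)\,\|v-v'\|,\qquad\|v\|,\|v'\|<\sqrt n .
\end{equation}
The observations are almost surely distinct, so $N_n\le1$. Theorem 3.1b), (\ref{score}) and (\ref{psi}) give
\begin{equation}\label{repr}
\sqrt n\,\big(\wG(\wmu)-\Gamma(0)\big)=U_n+\Psi_n(Z_n)+o_\prob(1).
\end{equation}

Suppose that the left hand side converges in distribution to $U$. By Skorokhod's representation and (\ref{psi}), so does $U+\Psi_n(Z)$. Moreover, (\ref{psi}) with $v'=0$ gives $\|\Psi_n(Z)\|^2\le32\|Z\|^2/\eta$, so the second moments converge. By independence,
$$\esp\|\Psi_n(Z)\|^2=\esp\|U+\Psi_n(Z)\|^2-\esp\|U\|^2\to0 .$$
It remains to show that this is impossible when \textbf{A.5} fails.

\textsl{Step 2: a lower bound for $\Psi_n$.} Assume that $p(r_j)\ge c_0\ell(r_j)$ for some $c_0>0$ and $r_j\to0$. Put $n_j=\lceil\ell(r_j)^{-2}\rceil$, so that $1\le\sqrt{n_j}\,\ell(r_j)\le2$. Given any planes $\Pi_j$, Lemma 1 provides $t_j\in\Pi_j$ with $\|t_j\|\le3r_j$ and $\sqrt{n_j}\,\|\Gamma(t_j)-\Gamma(0)\|\ge c_1$, where $c_1=c\,c_0$. By (\ref{growth}), $v_j=\sqrt{n_j}M(t_j)$ has norm at most $12$. By (\ref{psi}), there is $\delta>0$, depending only on $c_1$ and $\eta$, such that for large $j$
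$$\|\Psi_{n_j}(z)\|\ge c_1/2\quad\text{whenever }\|z-v_j\|\le2\delta .$$
It suffices to choose the planes so that $\|v_j-v\|\le\delta$ along a subsequence, for some fixed $v$. Indeed, along that subsequence $\esp\|\Psi_{n_j}(Z)\|^2\ge(c_1/2)^2\,\prob(\|Z-v\|\le\delta)>0$.

\textsl{Step 3: choice of the planes.} In finite dimension any choice works, by compactness. Otherwise, fix $N\ge(24/\delta)^2$ mutually orthogonal planes. For each $j$, let $\Pi_j$ be one of them whose projection $P$ satisfies
$$\esp\big[w_{r_j}(X)\|Ps(X)\|^2\big]\le\ell(r_j)/N .$$
For $t\in\Pi_j$, symmetry gives
$$(I-P)M(t)=\tfrac12\,\esp\big[\big(\|t+X\|^{-1}-\|t-X\|^{-1}\big)(I-P)X\big].$$
The smaller of the two numbers $\|t\pm X\|$ is at least $\|(I-P)X\|$, and the square of the larger is at least $\|t\|^2+\|X\|^2$. Their squares differ by $4|\langle t,X\rangle|$. Hence the vector in brackets has norm at most
$$\frac{4|\langle t,X\rangle|}{\|t\|^2+\|X\|^2}\le4\,w_{\|t\|}(X)\,\|Ps(X)\| .$$
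Since $w_{3r}\le3w_r$, the Cauchy--Schwarz inequality gives $\|(I-P)M(t_j)\|\le6\ell(r_j)/\sqrt N$. Therefore $\|(I-P)v_j\|\le12/\sqrt N\le\delta/2$. Along a subsequence, $\Pi_j$ is constant and $Pv_j$ converges to some $v$, as required.

The statement on elliptical distributions follows from Remark 4.1, since they are symmetric and, by (\ref{ellip}), have no atoms. \fin

\noi\textsc{Proof of the claim in Remark 4.2.} Let $n_1=16$ and $n_{j+1}=n_j^3$. In $\real^2$, let $X$ equal each of the points $\pm e_1/n_j$, $j\ge1$, with probability $n_j^{-1/4}/2$. With the remaining probability, let it be uniform on the unit circle.

Take $n=n_j$ and $t=e_1/n$, and let $N$ be the number of observations equal to $t$, so that $N/n^{3/4}\convprob1/2$. The vector $s(t-x)+s(x)$ equals $e_1$ for $x=t$. It vanishes for $x=-t$ and for $x=\pm e_1/n_i$ with $i<j$, and it has norm at most $2/n$ on the circle. The remaining observations number $O_\prob(n^{1/4})$. Hence $n\wM(t)=Ne_1-\sqrt nZ_n+O_\prob(n^{1/4})$, and
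$$n\|\wM(t)\|=N-\sqrt n\,\langle Z_n,e_1\rangle+O_\prob(n^{1/4}).$$
With probability tending to $1/2$, this is less than $N$, in which case $t$ is the unique sample spatial median. On that event, $\tr\wG(\wmu)=1-N/n$, while $\tr\Gamma(0)=1$. So the error is at least $N/(\sqrt2\,n)$, which is of order $n^{-1/4}$. \fin

\noi\textsc{Proof of Proposition 4.1.} The case $\alpha\ge1$ follows from Theorem 4.2 and Remark 4.1. Let $\alpha<1$. The law of $X$ is the restriction to the unit ball of a measure $\nu$ with density proportional to $\|x\|^{\alpha-d}$. Since $w_1$ is $\nu$-integrable, (\ref{lip}), homogeneity and rotation invariance show that, for some constants $a$ and $b$,
\begin{align*}
\int\{s(t-x)+s(x)\}\,d\nu(x)&=a\,\|t\|^\alpha s(t),\\
\int\{\sigma(t-x)-\sigma(x)\}\,d\nu(x)&=b\,\|t\|^\alpha\big(\sigma(t)-I/d\big).
\end{align*}
The contribution of $\|x\|>1$ is $O(\|t\|)$. Hence $M(t)$ and $\Gamma(t)-I/d$ are given by the same expressions, with $a+o(1)$ and $b+o(1)$ as $t\to0$. By (\ref{growth}), $a>0$. It follows that $\Psi_n(z)\to(b/a)\|z\|(\sigma(z)-I/d)$ for every $z$. Now (\ref{psi}) and (\ref{repr}) give the stated limit with $\kappa=b/a$.

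To compute $\kappa$, note that $\nu=k\int_0^\infty N(0,\tau^2I)\,\tau^{\alpha-1}d\tau$ for some $k>0$. Let $T,T'$ be independent standard normal vectors and $W=T-\tau T'$. Then $T-W/(1+\tau^2)$ is independent of $W$ and has covariance $\tau^2I/(1+\tau^2)$. Therefore
$$\esp\langle s(W),T\rangle=\frac{\esp\|T\|}{\sqrt{1+\tau^2}},\qquad\esp\langle s(W),T\rangle^2-1=\frac{d-1}{1+\tau^2}.$$
Evaluate the two integral identities at $t=T$, take their inner products with $T$ and $T\otimes T$, respectively, and take expectations. This gives
$$a\,\esp\|T\|^{1+\alpha}=\tfrac k2\,B\big(\tfrac\alpha2,\tfrac{1-\alpha}2\big)\,\esp\|T\|,\qquad
b\,\esp\|T\|^{2+\alpha}=\tfrac k2\,B\big(\tfrac\alpha2,\tfrac{2-\alpha}2\big)\,d .$$
The formula for $\kappa$ follows from $d=\esp\|T\|^2$ and the moments of the chi distribution.

Finally, put $Y=\|Z\|(\sigma(Z)-I/d)$. For $d=2$, let $\theta$ be the polar angle of $Z$. Then $Y$ is a linear function of $\|Z\|(\cos2\theta,\sin2\theta)$, which has distribution $N(0,I/2)$. Thus $Y$ is centred Gaussian. As $\esp\|Z\|^2=1$, it has the same covariance as $U$. For $d\ge3$, the limit $U+\kappa Y$ is centred, but
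$$\esp\tr(U+\kappa Y)^3=\kappa^3\,\frac{(d-1)(d-2)}{d^2}\,\esp\|Z\|^3>0,$$
so it is not Gaussian. \fin

\section*{References}
\begin{description}\small
\item Boente, G., Rodriguez, D. and Sued, M. (2018). The spatial sign covariance operator: Asymptotic results and applications. arXiv:1804.04210.
\item Boente, G., Salibi\'an--Barrera, M. and Tyler, D. E. (2014). A characterization of elliptical distributions and some optimality properties of principal components for functional data. \textsl{Journal of Multivariate Analysis}, \textbf{131}, 254--264.
\item Chaudhuri, P. (1996). On a geometric notion of quantiles for multivariate data. \textsl{Journal of the American Statistical Association}, \textbf{91}, 862--872.
\item D\"urre, A., Vogel, D. and Tyler, D. E. (2014). The spatial sign covariance matrix with unknown location. \textsl{Journal of Multivariate Analysis}, \textbf{130}, 107--117. arXiv:1307.5706.
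\item Gervini, D. (2008). Robust functional estimation using the median and spherical principal components. \textsl{Biometrika}, \textbf{95}, 587--600.
\item Gnettner, F., Yeon, H. and Kokoszka, P. (2026). Dimension-invariant uniform consistency of the empirical spatial distribution function and its associated spatial depth estimator. arXiv:2607.16092.
\item Konen, D. (2022). PDE characterisation of geometric distribution functions and quantiles. Preprint.
\item Locantore, N., Marron, J. S., Simpson, D. G., Tripoli, N., Zhang, J. T. and Cohen, K. L. (1999). Robust principal component analysis for functional data. \textsl{Test}, \textbf{8}, 1--73.
\item Romon, G. (2022). Statistical properties of approximate geometric quantiles in infinite-dimensional Banach spaces. arXiv:2211.00035.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \textsl{Weak Convergence and Empirical Processes}. Springer, New York.
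\end{description}

\end{document}
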